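\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\vare}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Fluctuations in the ergodic theorem for BBM]{Stable fluctuations in the ergodic theorem\\ for the frontier of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the speed of convergence in the ergodic theorem of Arguin, Bovier and Kistler for the maximum of branching Brownian motion. The empirical distribution function up to time $T$ differs from its randomly shifted Gumbel limit by a term of order $T^{-1/3}$. After rescaling, this term converges to an explicit profile multiplied by a single $3/2$-stable random variable. We also obtain a law of the iterated logarithm and an integral test for the almost sure rate, and we show that averages over $[T,T+w(T)]$ converge almost surely to the same limit if and only if $\int^\infty w(t)^{-3/2}dt<\infty$. All of this follows from an almost sure approximation by a Poisson shot noise.
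\end{abstract}

\maketitle

\section{Introduction}

In branching Brownian motion (BBM), a particle starts at the origin and moves as a standard Brownian motion. At rate one it is replaced by $j\geq1$ particles with probability $p_j$, and these repeat the same behavior independently. With $f(u)=\sum_jp_ju^j$, we assume that $f'(1)=2$ and $K_2\equiv f''(1)<\infty$. We write $x_1(t),\dots,x_{n(t)}(t)$ for the positions at time $t$, and $(\F_t)$ for the natural filtration.

The distribution function of the rightmost position solves the KPP equation $u_t=\frac12u_{xx}+f(u)-u$, see McKean \cite{mckean}. Put
\[
a\equiv\frac3{2\sqrt2},\qquad m(t)\equiv\sqrt2t-a\ln t,\qquad M(t)\equiv\max_{k\le n(t)}x_k(t)-m(t).
\]
Bramson \cite{bramson} showed that $\PP[M(t)\le x]\to\omega(x)$, where $\frac12\omega''+\sqrt2\omega'+f(\omega)-\omega=0$ and $1-\omega(x)\sim Cxe^{-\sqrt2x}$ as $x\to\infty$. With $y_k(t)\equiv\sqrt2t-x_k(t)$, Lalley and Sellke \cite{ls} showed that the derivative martingale $Z(t)\equiv\sum_ky_k(t)e^{-\sqrt2y_k(t)}$ has an almost sure limit $Z\in(0,\infty)$, and that $\omega(x)=\E\, G(x)$, where
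\[
G(x)\equiv e^{-\Lambda(x)},\qquad\Lambda(x)\equiv CZe^{-\sqrt2x}.
\]
Their conjecture that
\begin{equation}\label{ergodic}
F_T(x)\equiv\frac1T\int_0^T\1\{M(s)\le x\}\,ds\ \longrightarrow\ G(x)\quad\text{almost surely}
\end{equation}
is the ergodic theorem of Arguin, Bovier and Kistler \cite{abk}.

Our subject is the error in \eqref{ergodic}. Let $L$ be the $3/2$-stable L\'evy process without negative jumps, normalized by $\E e^{-\lambda L_t}=e^{t\lambda^{3/2}}$. Its L\'evy measure is $\nu(dz)=\frac3{4\sqrt\pi}z^{-5/2}dz$ on $(0,\infty)$. Define
\[
\gamma(\lambda)\equiv\Gamma(1/3)\,\lambda^{2/3},\qquad\sigma(x)\equiv\gamma(\Lambda(x))\,G(x).
\]

\begin{teor}[Stable fluctuations]\label{main1}
On an extension of the probability space there are random variables $S_T$ such that
\[
\sup_{x\in\R}\Big|T^{1/3}\big(G(x)-F_T(x)\big)-S_T\,\sigma(x)\Big|\to0\quad\text{in probability},
\]
and $(S_T,Z)$ converges in law to $(S,Z)$, where $S$ is independent of $Z$ and has the law of $L_1$. In particular, $T^{1/3}\sup_x|F_T(x)-G(x)|$ converges in law to $\Gamma(1/3)\big(\frac2{3e}\big)^{2/3}|L_1|$.
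\end{teor}

\begin{teor}[Almost sure rates and shortest windows]\label{main2}
Let $w:[1,\infty)\to(0,\infty)$ be nondecreasing. The following hold almost surely.
\begin{enumerate}
\item[(i)] For all $x$,
\[
\limsup_{T\to\infty}\Big(\frac T{\ln\ln T}\Big)^{1/3}\big(F_T(x)-G(x)\big)=\frac3{2^{2/3}}\,\sigma(x).
\]
\item[(ii)] If $\int^\infty w(t)^{-3/2}dt<\infty$, then, uniformly in $x$,
\[
\frac T{w(T)}|F_T(x)-G(x)|\to0,\qquad\frac1{w(T)}\int_T^{T+w(T)}\1\{M(s)\le x\}\,ds\to G(x).
\]
\item[(iii)] If $\int^\infty w(t)^{-3/2}dt=\infty$, then, for all $x$,
\[
\limsup_{T\to\infty}\frac T{w(T)}|F_T(x)-G(x)|=\infty,\qquad\liminf_{T\to\infty}\frac1{w(T)}\int_T^{T+w(T)}\1\{M(s)\le x\}\,ds=0.
\]
\end{enumerate}
\end{teor}

For example, $\sup_x|F_T(x)-G(x)|=O(T^{-1/3}(\ln T)^p)$ almost surely if and only if $p>2/3$. The same condition on $p$ decides whether the ergodic theorem survives on windows of length $T^{2/3}(\ln T)^p$.

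The convergence \eqref{ergodic} was extended to the extremal process in \cite{abk2}. Flath \cite{flath} gave a shorter proof for binary branching, repaired a gap in the path localization of \cite{abk}, and treated unbounded functions of the maximum. He also bounded the probability that extremal particles at two distant times have a late common ancestor \cite[Theorem 1.3]{flath}. The exponent $1/2$ in his bound reappears in Proposition \ref{corr}(i) below. To our knowledge, neither the speed of convergence nor a limit law for the error was known. We do not use \eqref{ergodic} in the proofs.

The fluctuations are caused by rare particles that get far ahead of $m(t)$. This picture goes back to Brunet, Derrida, Mueller and Munier \cite{bdmm,mm}. The largest such advances were determined by Hu \cite{hu} and Roberts \cite{roberts}. Maillard and Pain \cite{mp} proved that these particles produce $1$-stable fluctuations of $Z-Z(t)$, of order $t^{-1/2}$. We borrow from them the device of isolating these particles by a flat barrier that is switched on at a large time. The index $3/2$ appears here because a time average weighs such a particle by the time its offspring stay in the lead.

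\section{Outline of the proof}\label{outline}

We begin with a heuristic. A particle at height $m(\tau)+h$ at time $\tau$ has descendants near $m(\tau)+h+m(v)$ at time $\tau+v$. They are ahead of $m(\tau+v)$ as long as $a\ln v<h$, that is, for a time $z=e^{h/a}$. Such \emph{bursts} occur at a rate of order $e^{-\sqrt2h}=z^{-3/2}$. The longest one before time $T$ therefore lasts about $T^{2/3}$.

To make this precise, let $\Pi$ be a Poisson process of points $(\tau,z)\in(0,\infty)^2$ with intensity $d\tau\,\nu(dz)$. The effect of a burst of size $z$ after a time $u$ is described by
\[
\phi_\lambda(z,u)\equiv\int_0^{u_+}\big(1-e^{-\lambda(z/v)^{3/2}}\big)\,dv,\qquad\phi_\lambda(z,\infty)=\gamma(\lambda)z.
\]
With $\mu_\ell\equiv\int_\ell^\infty z\,\nu(dz)=3/(2\sqrt{\pi\ell})$, and with sums over the points of $\Pi$, put
\[
X^\ell_t(\lambda)\equiv\sum_{\tau\le t,\,z>\ell}\phi_\lambda(z,t-\tau)-\gamma(\lambda)\mu_\ell t,\qquad L^\ell_t\equiv\sum_{\tau\le t,\,z>\ell}z-\mu_\ell t.
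\]
We realize $L$ as $\lim_{\ell\downarrow0}L^\ell$. We write $X\equiv X^1$ and $Q_t(\lambda)\equiv\gamma(\lambda)L_t^1-X_t(\lambda)\geq0$. We have
\begin{equation}\label{residual}
\gamma(\lambda)z-\phi_\lambda(z,u)\le\min\{\gamma(\lambda)z,\,2\lambda z^{3/2}u^{-1/2}\}.
\end{equation}
Integrating this bound, and using $1-e^{-\lambda v}\le(1\vee\lambda)(1-e^{-v})$, we get for $t\ge2$
\begin{equation}\label{Q}
\E Q_t(\lambda)\le K(1+\lambda)\sqrt t\ln t,\qquad e^{-\lambda}Q_t(\lambda)\le Q_t(1).
\end{equation}
Throughout, $K$ denotes a constant that depends only on the offspring law and may change from line to line. Finally, let $D_t(x)\equiv t\,(G(x)-F_t(x))$.

\begin{teor}[Strong approximation]\label{strong}
There is $\delta>0$ for which one can construct $\Pi$ on an extension of the probability space so that, almost surely,
\[
\sup_{x\in\R}\big|D_t(x)-G(x)X_t(\Lambda(x))\big|=O(t^{2/3-\delta})\qquad(t\to\infty).
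\]
For each $n\in\N$, the restriction of $\Pi$ to $\{\tau>2^n\}$ is independent of $\F_{2^n}$.
\end{teor}

We have not optimized $\delta$. The proof treats each block $(T,2T]$ separately, and \emph{from now on $T$ is a power of two}. Fix a small $\eta\in(0,1/100]$ and let
\[
x_0\equiv-\tfrac\eta{\sqrt2}\ln T,\qquad\cI\equiv[x_0,\ln T].
\]
Let $\GG$ be the grid of all $(t,x)$ with integer $t\in[T,2T]$ and $x\in\cI\cap(x_0+T^{-1}\mathbb Z)$. We write $\PP_T,\E_T$ for conditioning on $\F_T$, and $\overline A\equiv A-\E_TA$. We define $\Lambda_T$ and $G_T$ like $\Lambda$ and $G$, with $Z(T)$ in place of $Z$.

The descendants of the particle $k\le n(T)$ form the \emph{family} $k$. Given $\F_T$, the families are independent. Let $M_k(s)$ be the largest position in family $k$ at time $s$, minus $m(s)$, and let
\[
O_k(t,x)\equiv\int_T^t\1\{M_k(s)>x\}\,ds.
\]
Theorem \ref{strong} is a consequence of the next two statements.

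\begin{teor}[Reduction to independent families]\label{reduction}
If $\eta$ is small enough, then almost surely
\[
\max_{(t,x)\in\GG}\Big|D_t(x)-D_T(x)-G_T(x)\sum_k\overline{O_k(t,x)}\Big|=O(T^{3/5}).
\]
\end{teor}

\begin{teor}[Poisson approximation]\label{poisson}
There is $\beta\in(0,1/100)$ such that the following holds for $\eta$ small enough. Let $\ell_1\equiv T^{2/3-\beta}$. One can construct $\Pi$, with the independence property of Theorem \ref{strong}, so that almost surely
\[
\max_{(t,x)\in\GG}\Big|\sum_k\overline{O_k(t,x)}-\sum_{T<\tau\le t,\,z>\ell_1}\phi_{\Lambda_T(x)}(z,t-\tau)+\gamma(\Lambda_T(x))\mu_{\ell_1}(t-T)\Big|=O(T^{2/3-\beta/5}).
\]
\end{teor}

Section \ref{sec:cond} identifies the conditional law of the maximum. Theorems \ref{reduction} and \ref{poisson} are proved in Sections \ref{sec:red} and \ref{sec:poi}, and Theorems \ref{main1}--\ref{strong} in Section \ref{sec:main}. The correlation bounds used along the way are proved in Section \ref{sec:corr}.

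We write $\br t\equiv1+|t|$. The notation $A\lesssim B$ means that $A\le T^{K\eta}B$ for all $T\ge T_0(\eta)$, with $K$ independent of $\eta$. Constants and powers of $\ln T$ are absorbed in it.

\section{The conditional law of the maximum}\label{sec:cond}

We work in the coordinates $y_k$, in which the leader is the lowest particle. For a BBM started at $y$, the many-to-one formula reads
\[
\E\sum_ke^{-\sqrt2y_k(t)}\Psi\big(y_k(r),r\le t\big)=e^{-\sqrt2y}\,\E_y\Psi(B_r,r\le t),
\]
where $B$ is a standard Brownian motion. Put $\theta_t(y)\equiv t^{-3/2}y_+e^{-y^2/2t}$. For $b<y$, the expected number of particles whose line of descent first reaches $b$ during $dt$ is
\begin{equation}\label{hitting}
e^{-\sqrt2(y-b)}(2\pi)^{-1/2}\,\theta_t(y-b)\,dt,\qquad\text{with total mass }e^{-\sqrt2(y-b)}.
\end{equation}
The transition density of $B$ killed at $0$ satisfies
\begin{equation}\label{killed}
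p^0_t(y,y')\le yy'\,t^{-3/2}e^{-(y-y')^2/2t}.
\end{equation}

We first need a tail estimate with an error bound that is uniform in space. For much finer asymptotics of the KPP front, see \cite{nrr}.

\begin{lem}\label{kpp}
Let $U(t,y)\equiv\PP[\min_ky_k(t)<-y]$ and $W(t,y)\equiv e^{\sqrt2y}U(t,y)$.
\begin{enumerate}
\item[(a)] $W(t,y)\le\min\{1,e^{\sqrt2y}\}$, and $W(t,y)\le e^{-y^2/2t}$ for $y\ge0$.
\item[(b)] $W(t,y)\le K(1+y_+)\br t^{-3/2}\ln^2(2+t)$.
\item[(c)] There is $C'\ge0$ such that $|W(t,y)-C'\theta_t(y)|\le Kt^{-3/2}\ln^K(2+t)$ for all $t\ge2$ and $y\in\R$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from $U\le1$ and $W(t,y)\le\E_y[e^{\sqrt2B_t};B_t<0]$.

For (b), put $\varrho=a\ln t$. By (a) we may assume $t\ge2$ and $y>-\varrho$. Start the BBM at $y$. If a particle is below $0$ at time $t$, then either some particle has reached $-\varrho$, or that particle has stayed above $-\varrho$. By \eqref{hitting} and \eqref{killed}, $W(t,y)\le t^{-3/2}+\varrho(y+\varrho)t^{-3/2}$.

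For (c), let $h(U)\equiv f(1-U)-1+2U$, so that $0\le h(U)\le K_2U^2$. The KPP equation becomes $W_t=\frac12W_{yy}-N$ with $N=e^{\sqrt2y}h(U)$. Since $N\le K_2\min\{e^{\sqrt2y},e^{-\sqrt2y}W^2\}$, splitting the integral at $z=-a\ln\br r$ and using (b) gives
\begin{equation}\label{source}
\int\br z^3N(r,z)\,dz\le K\br r^{-3/2}\ln^K(2+r).
\end{equation}
Let $g_t$ be the heat kernel, and let $\varsigma(dr,dz)=\delta_0(dr)e^{\sqrt2z}\1\{z<0\}dz-N(r,z)\,dr\,dz$. By Duhamel's formula,
\[
W(t,y)-W(t,-y)=\int_{r<t}\big[g_{t-r}(y-z)-g_{t-r}(y+z)\big]\,\varsigma(dr,dz).
\]
For $r\le t/2$, the bracket equals $-2zg_t'(y)+O((|z|^3+r|z|)t^{-2})$, uniformly in $y$. For $r>t/2$ it is at most $K\min\{(t-r)^{-1/2},|z|/(t-r)\}$ in absolute value. Also $|g_t'|\le K/t$. By \eqref{source}, for $y\ge0$,
\[
W(t,y)-W(t,-y)=C'\theta_t(y)+O(t^{-3/2}\ln^K(2+t)),\qquad C'\equiv\sqrt{2/\pi}\int z\,\varsigma(dr,dz).
\]
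If $y\ge a\ln t$, then $W(t,-y)\le t^{-3/2}$. If $y<a\ln t$, then both $W(t,y)$ and $\theta_t(y)$ are within the claimed error. Taking $y=\sqrt t$ shows that $C'\ge0$.
\end{proof}

Let $\Omega(n)$ be the event that no particle has reached $-\ln T$ by time $n$. By \eqref{hitting}, $\PP[\Omega(\infty)^c]\le T^{-\sqrt2}$.

\begin{lem}\label{mart}
Let $0\le n<n'$ be integers. Let $H$ be a smooth solution of $H_r+\frac12H_{yy}=0$ on $[n,n']\times\R$ such that $|H(r,y)|\le a_j\br y^3$ for $r\in[j,j+1]$. Put $Z^H(r)=\sum_kH(r,y_k(r))e^{-\sqrt2y_k(r)}$. Then
\[
\E\big[|Z^H(n')-Z^H(n)|^{1+\eta};\Omega(n')\big]\lesssim\sum_{j=n}^{n'-1}a_j^{1+\eta}\br j^{-3/2}.
\]
\end{lem}

\begin{proof}
Let $p=1+\eta$. The increment $Z^H(j+1)-Z^H(j)$ is a sum of one term for each particle alive at time $j$. Given $\F_j$, these terms are independent and centered. Since $K_2<\infty$, the term of a particle at $y$ has $p$-th absolute moment at most $Ka_j^p\br y^6e^{-p\sqrt2y}$. Delete the terms of particles whose path has reached $-\ln T$ by time $j$. This changes nothing on $\Omega(n')$.

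The inequality $\E|\sum\xi_i|^p\le2\sum\E|\xi_i|^p$ for martingale differences \cite{vbe}, applied over $j$ and then over particles, gives the bound
\[
K\sum_ja_j^p\,\E_0\big[\br{B_j}^6e^{-\eta\sqrt2B_j};\ \min_{r\le j}B_r>-\ln T\big].
\]
By \eqref{killed}, the last expectation is $\lesssim\br j^{-3/2}$.
\end{proof}

Taking $H=y$, $n=T$ and $n'\to\infty$, we obtain
\begin{equation}\label{Zrate}
\E\big[|Z-Z(T)|\wedge1\big]\lesssim T^{-1/2}.
\end{equation}

We now define a good event at time $T$. Write $y_k=y_k(T)$ and $\mm\equiv\sum_ke^{-\sqrt2y_k}\delta_{y_k}$, and let
\[
\cE_T\equiv\Omega(T)\cap\big\{\mm((-\infty,y])\le T^{\eta-3/2}(y^2\wedge T)\text{ for all }y\ge1\big\}.
\]
By \eqref{killed} and the reflection principle, $\E[\mm((-\infty,y]);\Omega(T)]\le KT^{-3/2}(y^2\wedge T)\ln^3T$ for $1\le y\le\infty$. Markov's inequality, applied at the powers of two up to $\sqrt T$ and at $y=\infty$, gives for large $T$
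\begin{equation}\label{good}
\PP[\cE_T^c]\le T^{-\eta/2}.
\end{equation}
On $\cE_T$, the bound on $\mm$ applied to single atoms shows that $\min_ky_k\ge\ln T$ for large $T$, and that $\max_k\br{y_k}e^{-\sqrt2y_k}\lesssim T^{-3/2}$. Consequently, on $\cE_T$, for all $y,t>0$,
\begin{equation}\label{mass}
\mm([0,y])\lesssim y^2T^{-3/2},\qquad\mm(\R)\lesssim T^{-1/2},\qquad\int e^{-y^2/t}\,\mm(dy)\lesssim tT^{-3/2}.
\end{equation}
The many-to-one formula also gives $\E[Z(T);\cE_T]\le\ln T$.

Call a particle \emph{extremal} at time $s$ if it is to the right of $m(s)+x_0$. Let $\pi_s(r,y)\equiv U(s-r,y-a\ln s+x_0)$ be the probability that a particle at $y$ at time $r$ has an extremal descendant at time $s$. By Lemma \ref{kpp}(b),
\begin{equation}\label{pi}
\pi_s(r,y)\lesssim\br ye^{-\sqrt2y}\,T^{3/2}\br{s-r}^{-3/2}\qquad(T\le r\le s\le3T).
\end{equation}

\begin{prop}\label{cond}
Let $s=T+t$ with $0<t\le T$, and let $0\le b\le\frac23\ln T$. Put $\wp_k(s,x)\equiv\PP_T[M_k(s)>x]$ and $Z_s^b\equiv s^{3/2}\int\theta_t(y-b)\,\mm(dy)$.
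\begin{enumerate}
\item[(i)] On $\cE_T$, $\sum_k\wp_k(s,x_0)\lesssim1$ and $\max_k\wp_k(s,x_0)\lesssim\br t^{-3/2}$.
\item[(ii)] $\E[|Z_s^b-Z(T)|;\cE_T]\lesssim\br t^{-1/2}$.
\item[(iii)] $\E\big[\sup_{x\in\cI}\big(|\PP_T[M(s)\le x]-G_T(x)|+|G_T(x)-G(x)|\big);\cE_T\big]\lesssim\br t^{-1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
We work on $\cE_T$. The bound on the maximum in (i) follows from \eqref{pi}. For $y\ge\ln T$ we have $\theta_t(y-b)\le Kt^{-1}e^{-y^2/36t}$, so $Z_s^b\lesssim1$ by \eqref{mass}. For $x\in\cI$, put $d=a\ln s-x\in[0,2\ln T]$. Then
\[
\sum_k\wp_k(s,x)=e^{-\sqrt2x}s^{3/2}\int W(t,y-d)\,\mm(dy).
\]
If $t\le2$, then $W(t,y-d)\le\1\{y\le2d\}+e^{-y^2/16}$. This gives (i), and (ii) and (iii) hold because their left sides are $\lesssim1$.

Let $t\ge2$. The function $\theta_t$ is $t^{-3/2}$-Lipschitz. By Lemma \ref{kpp}(a) and (c),
\[
|W(t,y-d)-C'\theta_t(y)|+|\theta_t(y-b)-\theta_t(y)|\lesssim t^{-3/2}\1\{y\le3\sqrt t\ln T\}+T^{-3}.
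\]
Integrating against $\mm$ gives, uniformly in $x\in\cI$,
\begin{equation}\label{linear}
\Big|\sum_k\wp_k(s,x)-C'e^{-\sqrt2x}Z_s^0\Big|+|Z_s^b-Z_s^0|\lesssim t^{-1/2}.
\end{equation}
This proves (i).

Next, apply Lemma \ref{mart} on $[0,T]$ to
\[
H(r,y)=\Big(\frac s{s-r}\Big)^{3/2}ye^{-y^2/2(s-r)}-y.
\]
Here $Z^H(0)=0$, and $Z^H(T)=Z_s^0-Z(T)$ on $\cE_T$. We can take $a_j=K\br jT^{1/2}(s-j)^{-3/2}$. Then $a_j^{1+\eta}\lesssim a_j$ and $\sum_{j<T}a_j\br j^{-3/2}\le Kt^{-1/2}$. H\"older's inequality and \eqref{linear} give (ii).

Finally, $\PP_T[M(s)\le x]=\prod_k(1-\wp_k(s,x))$ differs from $\exp(-\sum_k\wp_k(s,x))$ by at most $\sum_k\wp_k(s,x)^2\lesssim t^{-3/2}$. By \eqref{linear}, (ii) and \eqref{Zrate}, claim (iii) holds with $C'$ in place of $C$. Take $s=2T$, fix $\eta$ small, and let $T\to\infty$. We find $\omega(x)=\E\exp(-C'Ze^{-\sqrt2x})$, and hence $C'=C$.
\end{proof}

\section{Reduction to independent families}\label{sec:red}

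For $\ell\in[\sqrt T,T]$ we place a barrier at the level $b=a\ln(T/\ell)$ during $(T,2T]$. On $\cE_T$, all particles are above it at time $T$. A \emph{hit} is a particle at the moment in $(T,2T]$ when its line of descent first reaches $b$. Let $\cH_k$ be the set of hits in family $k$, and $H_k$ their number. Let $O_k^b$ be the amount of time in $(T,2T]$ during which family $k$ contains an extremal particle that has stayed above $b$ since time $T$. The following bounds are proved in Section \ref{sec:corr}.

\begin{prop}\label{corr}
On $\cE_T$, for $s,s'\in(T,2T]$:
\begin{enumerate}
\item[(i)] $\sum_k\PP_T[M_k(s)>x_0,\,M_k(s')>x_0]\lesssim\br{s-s'}^{-1/2}$;
\item[(ii)] $\sum_k\E_T[(O_k^b)^2]\lesssim T\ell^{1/2}$;
\item[(iii)] $\sum_k\big(\E_T[H_k^2]+(\E_TH_k)^2\big)\lesssim T\ell^{-3/2}$.
\end{enumerate}
\end{prop}

Uniformity in $(t,x)$ comes from the Rademacher--Menshov argument. Let $V$ be a random function on $[T,2T]\times[x_0,\infty]$ that vanishes for $t=T$ and for $x=\infty$. Write $V(\square)$ for its increment over a rectangle $\square$. If $\sum_\square\E_TV(\square)^2\le v$ for every finite family of disjoint rectangles, then
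\begin{equation}\label{RM}
\E_T\max_\GG V^2\le Kv\ln^4T.
\end{equation}
Indeed, the cells of the grid can be grouped into dyadic rectangles of $O(\ln^2T)$ shapes. Each set $(T,t]\times(x,\infty)$ is a disjoint union of at most one rectangle of each shape, and \eqref{RM} follows by the Cauchy--Schwarz inequality.

In particular, let $\kappa_k$ be conditionally independent random signed measures on $(T,2T]\times(x_0,\infty)$, and let $\|\cdot\|$ denote total variation. Then
\begin{equation}\label{RM2}
\E_T\max_{\GG}\Big|\sum_k\overline{\kappa_k\big((T,t]\times(x,\infty)\big)}\Big|^2\lesssim\sum_k\E_T\|\kappa_k\|^2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{reduction}]
We use a Hoeffding decomposition. As in the reduction principle for long-range dependent sequences \cite{dt}, its first-order term dominates. Work on $\cE_T$. Put $q_k=1-\wp_k$ and $\xi_k(s,x)=\1\{M_k(s)\le x\}-q_k(s,x)$. Expanding a product,
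\begin{equation}\label{hoeffding}
\1\{M(s)\le x\}=\prod_k(q_k+\xi_k)=\prod_kq_k+\sum_k\xi_k\prod_{j\ne k}q_j+R(s,x).
\end{equation}
Fix $s,s'$ and let $c_k(x,x')=\E_T[\xi_k(s,x)\xi_k(s',x')]$. By independence,
\begin{equation}\label{cov}
\E_T[R(s,x)R(s',x')]=\sum_{|A|\ge2}\ \prod_{k\in A}c_k(x,x')\prod_{k\notin A}q_k(s,x)q_k(s',x').
\end{equation}
The same sum over $|A|\ge1$ is the conditional covariance of $\1\{M(s)\le x\}$ and $\1\{M(s')\le x'\}$.

All these functions of $(x,x')$ are distribution functions of signed measures on $[x_0,\infty)^2$, and we give them the total variation norm. This norm is submultiplicative, because a product of distribution functions corresponds to the image of the product measure under the coordinatewise maximum.

The measure of $c_k$ is the law of $(M_k(s)\vee x_0,M_k(s')\vee x_0)$ minus the product of its marginals. Since this measure has zero marginals, its norm is at most four times that of its restriction to $(x_0,\infty)^2$. Propositions \ref{corr}(i) and \ref{cond}(i) give
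\[
\rho\equiv\sum_k\|c_k\|\le4\sum_k\big(\PP_T[M_k(s)>x_0,M_k(s')>x_0]+\wp_k(s,x_0)\wp_k(s',x_0)\big)\lesssim\br{s-s'}^{-1/2}.
\]
The full covariance has norm at most $\min\{2,e^\rho-1\}\le2\rho$. Thus, for $x,x'\ge x_0$,
\begin{equation}\label{fullcov}
\big|\mathrm{Cov}_T(\1\{M(s)\le x\},\1\{M(s')\le x'\})\big|\lesssim\br{s-s'}^{-1/2}.
\end{equation}
The function \eqref{cov} has norm at most $\min\{2+\rho,e^\rho-1-\rho\}\le3\rho^2\lesssim\br{s-s'}^{-1}$. Therefore $V(t,x)=\int_T^tR(s,x)ds$ satisfies the hypothesis of \eqref{RM} with $v\lesssim\iint\br{s-s'}^{-1}ds\,ds'\lesssim T$.

It remains to simplify the first two terms of \eqref{hoeffding}. Let $\Delta(s)=\sup_{\cI}|\prod_kq_k-G_T|$. We have $|\prod_{j\ne k}q_j-G_T|\le\wp_k+\Delta(s)$ and $\E_T\sup_\cI|\xi_k|\le2\wp_k(s,x_0)$. By Proposition \ref{cond}(i),
\[
\E_T\sup_\cI\Big|\sum_k\xi_k\Big(\prod_{j\ne k}q_j-G_T\Big)\Big|\lesssim\br{s-T}^{-3/2}+\Delta(s).
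\]
Now integrate over $s$, use Proposition \ref{cond}(iii), and note that $\int_T^t\xi_k\,ds=-\overline{O_k(t,x)}$. The maximum in Theorem \ref{reduction} has expectation $\lesssim T^{1/2}$ on $\cE_T$. Markov's inequality, \eqref{good} and the Borel--Cantelli lemma complete the proof.
\end{proof}

To describe a single burst, we need a rough version of \eqref{ergodic} with a moving level.

\begin{lem}\label{rough}
There is $c_0\in(0,1/4]$ such that, for every deterministic measurable function $x(\cdot)$ and every $u>0$,
\[
\E\Big|\int_0^u\big(\1\{M(s)\le x(s)\}-G(x(s))\big)\,ds\Big|\le K\br u^{1-c_0}.
\]
\end{lem}

\begin{proof}
It suffices to bound the integral over a subinterval of $(T,2T]$ by $KT^{1-c_0}$. If $x(\cdot)$ takes values in $\cI$, then \eqref{good}, \eqref{fullcov} and Proposition \ref{cond}(iii) give the bound $T^{1-\eta/2}+T^{3/4+K\eta}$.

In general, project $x(s)$ onto $\cI$. This changes the integrand by at most
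\[
\1\{M(s)\le x_0\}+G(x_0)+\1\{M(s)>\ln T\}+1-G(\ln T).
\]
By the first case, the integral of this quantity has mean at most $2T(\omega(x_0)+1-\omega(\ln T))$, up to errors of the same size as before. Since $p_1<1$, the origin is a saddle point of the travelling wave equation, so $\omega$ decays exponentially at $-\infty$. It also approaches $1$ exponentially fast at $+\infty$. Fixing one small value of $\eta$ proves the lemma.
\end{proof}

\section{Poisson approximation of the bursts}\label{sec:poi}

\subsection{A single burst}
Consider a hit at time $\tau$. Let $M$, $Z$ and $G$ refer to the BBM that it starts. The time that its descendants spend to the right of $m(\cdot)+x$ during $[\tau,\tau+u]$ is
\[
J(x,u)=\int_0^u\1\Big\{M(v)>x+b+a\ln\frac v{\tau+v}\Big\}\,dv.
\]
We compare it with
\[
\Phi(x,u)=\int_0^u\Big(1-G\Big(x+b+a\ln\frac v\tau\Big)\Big)\,dv.
\]

\begin{lem}\label{burst}
Let $c=c_0/24$. For $\ell\in[T^{1/2},T^{2/3}]$ and $\tau\in[T,2T]$,
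\[
\E J(x_0,T)\lesssim\ell,\qquad\E\sup_{x\in\cI,\,u\le T}|J(x,u)-\Phi(x,u)|\lesssim\ell\,T^{-c}.
\]
\end{lem}

\begin{proof}
Recall that $e^{\sqrt2b}=(T/\ell)^{3/2}$. By \eqref{pi} and the tail of $\omega$, the integrands of $J(x_0,\cdot)$ and $\Phi(x_0,\cdot)$ have means $\lesssim\min\{1,(\ell/v)^{3/2}\}$. This proves the first claim. With $\vare=2c$ and $u_1=\ell T^\vare$, it also shows that the times $v>u_1$ contribute $\lesssim\ell T^{-c}$ to the second.

For fixed $x$ and $u\le u_1$, use Lemma \ref{rough} and the fact that $G$ is $1$-Lipschitz. This gives
\[
\E|J(x,u)-\Phi(x,u)|\le Ku_1^{1-c_0}+Ku_1^2/T\le K\ell T^{-5\vare}.
\]
Cover $\cI\times[0,u_1]$ by a grid with mesh at most $T^{-2\vare}$ in $x$ and $\ell T^{-\vare}$ in $u$, having at most $KT^{4\vare}\ln T$ points. The function $\Phi$ oscillates by at most $2\ell T^{-\vare}$ on each cell, and $J$ is monotone in each variable. Summing over the grid, the supremum over $\cI\times[0,u_1]$ has mean at most $K\ell T^{-\vare}\ln T$.
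\end{proof}

The size of a burst is governed by the tail of $Z$. It is known that
\begin{equation}\label{tail0}
\PP[Z>z]\sim\frac1{\sqrt2\,z}\qquad(z\to\infty).
\end{equation}
See \cite{bbs} for binary branching and \cite[Chapter 2, Proposition 4.1]{maillard} in general. The result is recalled in \cite[Section 1.1]{mp}, whose derivative martingale is $\sqrt2$ times ours. We need a remainder term.

\begin{lem}\label{tail}
As $z\to\infty$, $\PP[Z>z]=(\sqrt2z)^{-1}+O(z^{-6/5})$.
\end{lem}

\begin{proof}
Let $\xi=e^{-\sqrt2x}$ and $\psi(x)=\E e^{i\xi Z}$. We have $Z=\sum_ke^{-\sqrt2y_k(t)}Z^{(k)}$, with independent copies $Z^{(k)}$ of $Z$. Hence $\psi(x)=\E\prod_k\psi(x+y_k(t))$. Conditioning on the first branching shows that $\psi$ solves the same differential equation as $\omega$.

So $\Psi=e^{\sqrt2x}(1-\psi)$ satisfies $\frac12\Psi''=e^{\sqrt2x}h(1-\psi)$, and $|h(1-\psi)|\le K_2|1-\psi|^2$ because $|\psi|\le1$. As $\E Z^{3/4}<\infty$, we have $|1-\psi|\le K\xi^{3/4}$. Thus $\Psi''=O(\xi^{1/2})$, and $\Psi(x)=c_1x+c_2+O(\xi^{1/2})$ as $x\to\infty$. By \eqref{tail0}, $\mathrm{Re}\,\Psi(x)\to2^{-1/2}\int_0^\infty(1-\cos v)v^{-2}dv$. It follows that
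\begin{equation}\label{cos}
\E[1-\cos\xi Z]=\frac1{\sqrt2}\int_0^\infty\frac{1-\cos\xi v}{v^2}\,dv+O(|\xi|^{3/2}).
\end{equation}
This holds for all real $\xi$, since it is trivial for $|\xi|\ge1$.

Let $\chi$ be a smooth even function with $\1_{[-1,1]}\le\chi\le\1_{[-1-\vare,1+\vare]}$ and $\|\chi^{(j)}\|_1\le K\vare^{1-j}$ for $1\le j\le4$. Then $1-\chi(v)=\int(1-\cos\xi v)\hat\chi(\xi)d\xi$ with $|\hat\chi(\xi)|\le K|\xi|^{-1}\br{\vare\xi}^{-3}$. By \eqref{cos},
\[
\E[1-\chi(Z/z)]=\frac{1+O(\vare)}{\sqrt2\,z}+O((\vare z)^{-3/2}).
\]
The left side lies between $\PP[Z>(1+\vare)z]$ and $\PP[Z>z]$. Take $\vare=z^{-1/5}$.
\end{proof}

By the quantile coupling, we can therefore attach to $Z$ a Pareto variable $P$ such that
\begin{equation}\label{pareto}
\PP[P>v]=\frac1{\sqrt2\,v}\quad(v\ge2^{-1/2}),\qquad|Z-P|\le KP^{4/5}.
\end{equation}

\subsection{Proof of Theorem \ref{poisson}}
Take
\[
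\beta=c/4,\qquad\ell=T^{2/3-4\beta},\qquad\ell_1=T^{2/3-\beta},\qquad b=a\ln(T/\ell),
\]
and let $\eta$ be small compared with $\beta$. We work on $\cE_T'\equiv\cE_T\cap\{T^{-\eta}\le Z(T)\le T^\eta\}$. Almost surely, this event holds for all large $T$.

Let $\tau_i$ be the time of the hit $i$. Continue the particles alive at time $2T$ by \emph{auxiliary} independent BBMs, which are used for this block only. Given $\F_T$ and the hits with their times, the processes started by the hits are independent BBMs, by the branching property at stopping lines \cite{chauvin}. They agree with the true descendants up to time $2T$. Let $Z^{(i)}$, $J^{(i)}$, $\Phi^{(i)}$ refer to these processes, and attach $P^{(i)}$ to $Z^{(i)}$ as in \eqref{pareto}, independently for different $i$. Put
\[
\zeta(s)=\ell\,\frac sT\,Z(T)^{-2/3},\qquad z_i=\zeta(\tau_i)\,(Z^{(i)})^{2/3},\qquad\hat z_i=\zeta(\tau_i)\,(P^{(i)})^{2/3}.
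\]
With these definitions,
\[
\Phi^{(i)}(x,u)=\phi_{\Lambda_T(x)}(z_i,u).
\]
Moreover $\ell\lesssim\zeta(s)\lesssim\ell$, $\zeta(s)<\ell_1$, and $\gamma(\Lambda_T(x_0))\lesssim1$.

We transform $\sum_k\overline{O_k(t,x)}$ in five steps. In each step, the \emph{error} is the expectation, on $\cE_T'$, of the maximum over $\GG$ of the absolute change.

\smallskip\noindent\emph{Step 1: from families to hits.}
We replace $O_k(t,x)$ by $\sum_{i\in\cH_k}J^{(i)}(x,(t-\tau_i)_+)$. Both are the masses of $(T,t]\times(x,\infty)$ under occupation measures. Let $\kappa_k$ be the difference of these measures on $(T,2T]\times(x_0,\infty)$.

Put $A_i=J^{(i)}(x_0,2T-\tau_i)$, and let $i^*$ maximize $A_i$ over $\cH_k$, if this set is not empty. The two measures agree at all times when every extremal particle of the family descends from $i^*$. Hence
\[
\|\kappa_k\|\le2O_k^b+3\sum_{i\ne i^*}A_i,\qquad\Big(\sum_{i\ne i^*}A_i\Big)^2\le\sum_{i\ne j}A_iA_j.
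\]
By Proposition \ref{corr} and Lemma \ref{burst}, $\sum_k\E_T\|\kappa_k\|^2\lesssim T\ell^{1/2}+T\ell^{-3/2}\ell^2$. By \eqref{RM2}, the error is $\lesssim T^{1/2}\ell^{1/4}=T^{2/3-\beta}$.

\smallskip\noindent\emph{Step 2: the shape of a burst.}
We replace $J^{(i)}(x,(t-\tau_i)_+)$ by $\phi_{\Lambda_T(x)}(z_i,t-\tau_i)$. By Lemma \ref{burst} and Proposition \ref{corr}(iii), the error is $\lesssim T\ell^{-3/2}\cdot\ell T^{-c}=T^{2/3-2\beta}$.

\smallskip\noindent\emph{Step 3: small bursts.}
We discard the hits with $\hat z_i\le\ell_1$. As a function of $(t,x)$, the term $\phi_{\Lambda_T(x)}(z_i,t-\tau_i)$ is the mass of $(T,t]\times(x,\infty)$ under a positive measure of total mass $\lesssim z_i\le K\hat z_i$. Given the hits, the $\hat z_i$ are independent, with $\E\hat z_i\lesssim\ell$ and $\E[\hat z_i^2;\hat z_i\le\ell_1]\lesssim\ell^{3/2}\ell_1^{1/2}$. By \eqref{RM2} and Proposition \ref{corr}(iii), the error is $\lesssim(T\ell_1^{1/2}+T\ell^{1/2})^{1/2}\lesssim T^{2/3-\beta/4}$.

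\smallskip\noindent\emph{Step 4: the size of a large burst.}
For the remaining hits we replace $z_i$ by $\hat z_i$. The function $\phi_\lambda(\cdot,u)$ is $\gamma(\lambda)$-Lipschitz, and \eqref{pareto} gives $|z_i-\hat z_i|\lesssim\hat z_i(\ell/\ell_1)^{3/10}$ when $\hat z_i>\ell_1$. Given the hits, $\E[\hat z_i;\hat z_i>\ell_1]\lesssim\ell^{3/2}\ell_1^{-1/2}$. The error is therefore $\lesssim T\ell_1^{-1/2}(\ell/\ell_1)^{3/10}=T^{2/3-2\beta/5}$.

\smallskip\noindent\emph{Step 5: the centering.}
Let $\Xi$ be the point process of the pairs $(\tau_i,\hat z_i)$ with $\hat z_i>\ell_1$. By \eqref{hitting}, the hitting times have conditional intensity $(2\pi)^{-1/2}e^{\sqrt2b}s^{-3/2}Z_s^b\,ds$. Also $\zeta(s)^{3/2}=e^{-\sqrt2b}s^{3/2}/Z(T)$ and $\nu((z,\infty))=z^{-3/2}/(2\sqrt\pi)$. Hence the conditional intensity of $\Xi$ on $(T,2T]\times(\ell_1,\infty)$ is
\begin{equation}\label{intensity}
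\frac{Z_s^b}{Z(T)}\,ds\,\nu(dz).
\end{equation}
By Proposition \ref{cond}(ii),
\begin{equation}\label{ratio}
\E\Big[\int_T^{2T}\Big|\frac{Z_s^b}{Z(T)}-1\Big|\,ds;\ \cE_T'\Big]\lesssim T^{1/2}.
\end{equation}
We replace the centering $\E_T\sum_\Xi\phi_{\Lambda_T(x)}(\hat z_i,t-\tau_i)$ by $\gamma(\Lambda_T(x))\mu_{\ell_1}(t-T)$. By \eqref{ratio} and the first bound in \eqref{Q}, the error is $\lesssim T^{1/2}$.

\smallskip
We have arrived at the expression in Theorem \ref{poisson}, with $\Xi$ in place of $\Pi$, and the total error is $\lesssim T^{2/3-\beta/4}$. It remains to couple $\Xi$ with a Poisson process.

A point process with $N$ points is within total variation distance $2\E[N(N-1)]+(\E N)^2$ of the Poisson process with the same intensity. To see this, erase the process when $N\ge2$, apply the Poisson approximation of a Bernoulli variable, and then restore the lost intensity. We apply this bound to the contribution of each family to $\Xi$. Given the hits, they are retained independently, each with probability $\lesssim(\ell/\ell_1)^{3/2}$. By Proposition \ref{corr}(iii), the conditional law of $\Xi$ is within distance $\lesssim T\ell^{-3/2}(\ell/\ell_1)^3=T^{-3\beta}$ of the Poisson law with intensity \eqref{intensity}. By \eqref{ratio}, changing this intensity to $ds\,\nu(dz)$ costs $\lesssim T^{1/2}\ell_1^{-3/2}\le T^{-3\beta}$ in expectation.

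Using one more independent uniform variable, define $\Pi$ on $(T,2T]\times(\ell_1,\infty)$ by a maximal coupling with $\Xi$, conditionally on $\F_T$. The probability that $\cE_T'$ holds and the coupling fails is $\lesssim T^{-3\beta}$. Off $\cE_T'$, for small $T$, and on the rest of the quadrant, sample $\Pi$ independently.

Let $\mathcal G_T$ be generated by $\F_T$ and the auxiliary randomness of the earlier blocks. The part of $\Pi$ in the block $(T,2T]$ is $\mathcal G_{2T}$-measurable, and given $\mathcal G_T$ it is Poisson with intensity $d\tau\,\nu(dz)$. Hence $\Pi$ is a Poisson process with the required independence. Markov's inequality and the Borel--Cantelli lemma finish the proof. \qed

\section{Proofs of the main theorems}\label{sec:main}

We first show that small points of $\Pi$ can be neglected.

\begin{lem}\label{small}
Let $\vartheta\in(0,2/3)$ and $\ell=T^\vartheta$. Almost surely,
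\[
\sup_{t\le4T}\Big(|L_t-L_t^\ell|+\sup_{\lambda>0}e^{-\lambda}|X_t(\lambda)-X_t^\ell(\lambda)|\Big)=O(T^{1/2+\vartheta/4}\ln^2T).
\]
\end{lem}

\begin{proof}
Put $v=T^{1/2}\ell^{1/4}\ge\ell$. The martingale $L-L^\ell$ has jumps at most $\ell$ and variance at most $Kv^2$ at time $4T$. By the maximal form of Bernstein's inequality, its absolute value exceeds $v\ln^2T$ before time $4T$ with probability at most $2\exp(-\ln^2T/K)$.

Next,
\[
X_t(\lambda)-X^\ell_t(\lambda)=\sum_{\tau\le t,\,1<z\le\ell}\phi_\lambda(z,t-\tau)-\gamma(\lambda)(\mu_1-\mu_\ell)t.
\]
Its mean is at most $\E Q_t(\lambda)$ in absolute value. The summands are at most $\gamma(\lambda)\ell$, and the variance is at most $K\gamma(\lambda)^2v^2$. Apply Bernstein's inequality, with a union bound over integers $t\le4T$ and over the $\lambda$ with $\gamma(\lambda)\in T^{-1}\N\cap[0,T]$. For all large $T$, the difference is at most $K(1+\lambda)v\ln^2T$ at these points. The sum is monotone in $t$ and in $\lambda$, so the bound extends to all $t\le4T$ and $\gamma(\lambda)\le T$. For $\gamma(\lambda)>T$, the difference is $O(\gamma(\lambda)T)$ by the law of large numbers, and the factor $e^{-\lambda}$ makes it negligible.
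\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Fix a sufficiently small $\eta$ and put $\delta=\beta/5$. With $\lambda=\Lambda_T(x)$, the Poisson expression in Theorem \ref{poisson} differs from $X_t^{\ell_1}(\lambda)-X_T^{\ell_1}(\lambda)$ by at most $Q_T(\lambda)$. By \eqref{Q} and the Borel--Cantelli lemma, $\sup_\lambda e^{-\lambda}Q_T(\lambda)=O(T^{3/5})$ almost surely. Theorems \ref{reduction} and \ref{poisson} and Lemma \ref{small} thus give, uniformly on $\GG$,
\[
D_t(x)-D_T(x)=G_T(x)\,(X_t-X_T)(\Lambda_T(x))+O(T^{2/3-\delta}).
\]
Since $0\le\lambda\partial_\lambda\phi_\lambda\le\phi_\lambda\le\gamma(\lambda)z$, the law of large numbers gives
\begin{equation}\label{lip}
|X_t(\lambda)|+\lambda|\partial_\lambda X_t(\lambda)|=\gamma(\lambda)\,O(T)
\end{equation}
uniformly in $t\le2T$ and $\lambda$. So $e^{-\lambda}X_t(\lambda)$ is $O(T)$-Lipschitz in $\ln\lambda$. By \eqref{Zrate}, $|\ln(Z(T)/Z)|=O(T^{-2/5})$ almost surely. We may therefore replace $\Lambda_T$ by $\Lambda$, and we obtain on $\GG$
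\begin{equation}\label{block}
\int_T^t\1\{M(s)\le x\}\,ds=G(x)\big[t-T-(X_t-X_T)(\Lambda(x))\big]+O(T^{2/3-\delta}).
\end{equation}

The left side is nondecreasing in $x$ and lies in $[0,t-T]$. By \eqref{lip}, the main term on the right is $O(T)$-Lipschitz in $x$. It is $o(1)$ for $x\le x_0$, because $\Lambda(x_0)=CZT^\eta$. It is $t-T+O(T^{1/2})$ for $x\ge\ln T-1$. Hence \eqref{block} holds uniformly in $x\in\R$. It extends to all real $t\in[T,2T]$, because the left side is $1$-Lipschitz in $t$ and $e^{-\lambda}X_t(\lambda)+Kt$ is nondecreasing. Summing over the dyadic blocks proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $S_t=t^{-2/3}L_t$. We have
\[
G(x)X_t(\Lambda(x))=\sigma(x)L_t^1-G(x)Q_t(\Lambda(x)).
\]
The variance of $L_t-L_t^1$ is $O(t)$, and $\sigma$ is bounded. So Theorem \ref{strong} and \eqref{Q} give the first claim. By scaling, $S_t$ has the law of $L_1$. For fixed $n$, the variable $t^{-2/3}(L_t-L_{2^n})$ is independent of $Z(2^n)$ and differs from $S_t$ by $o(1)$. Letting $t\to\infty$ and then $n\to\infty$ gives the joint convergence. Finally, $\sup_x\sigma(x)$ is attained where $\Lambda(x)=2/3$.
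\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For $t\in[T,2T]$, take $\ell=\sqrt T$ and $u=t^{5/6}$. By \eqref{residual},
\[
\gamma(\lambda)\big(L^\ell_{t-u}-\mu_\ell u\big)-2\lambda u^{-1/2}\sum_{\tau\le t,\,z>1}z^{3/2}\ \le\ X_t^\ell(\lambda)\ \le\ \gamma(\lambda)L_t^\ell.
\]
Here $\mu_\ell u=O(t^{7/12})$. The sum is at most $(\sum z^{1.49})^{150/149}=O(t^{1.01})$, by the law of large numbers. Theorem \ref{strong} and Lemma \ref{small} now give, almost surely and uniformly in $x$,
\begin{equation}\label{sandwich}
\sigma(x)L_{t-t^{5/6}}-o(t^{2/3})\ \le\ D_t(x)\ \le\ \sigma(x)L_t+o(t^{2/3}).
\end{equation}

(i) This follows from \eqref{sandwich} and Zolotarev's law of the iterated logarithm \cite{zolotarev}. In our normalization $\ln\PP[-L_1>v]\sim-4v^3/27$, and that law reads
\[
\limsup_{t\to\infty}\frac{-L_t}{t^{2/3}(\ln\ln t)^{1/3}}=\Big(\frac{27}4\Big)^{1/3}\quad\text{almost surely}.
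\]

(ii) The assumption gives $\sum_n2^nw(2^n)^{-3/2}<\infty$, and in particular $t^{2/3}=o(w(t))$. We have $\PP[\sup_{s\le t}|L_s|>v]\le Ktv^{-3/2}$. By the Borel--Cantelli lemma, $\sup_{s\le t}|L_s|=o(w(t))$, and \eqref{sandwich} gives $\sup_x|D_t(x)|=o(w(t))$. This is the first claim.

The first claim also applies to the functions $w(t/2)$ and $t$. Hence $\sup_x|D_{t+w(t)}(x)|=o(w(t))$, both when $w(t)\le t$ and when $w(t)>t$. The average over $[t,t+w(t)]$ equals $G(x)-(D_{t+w(t)}(x)-D_t(x))/w(t)$, which proves the second claim.

(iii) Let $\bar w(t)=\max\{w(2t),t^{2/3}\}$. Then $\int^\infty\bar w^{-3/2}=\infty$. Indeed, either $\bar w(t)=w(2t)$ for all large $t$, or $\int_{t/2}^t\bar w^{-3/2}\ge1/2$ for arbitrarily large $t$. So, almost surely, for each integer $N\ge2$ there are points $(\tau,z)$ of $\Pi$ with $\tau$ arbitrarily large and $z>N\bar w(\tau)$. Moreover, all points with $\tau$ large enough have $z\le\tau^{3/4}$.

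Take such a point, with $\tau\in[T,2T]$, and let $u\le z$ and $\ell=\sqrt T$. Since $\phi_\lambda$ is nondecreasing in its second argument, $X^\ell_{\tau+u}(\lambda)-X^\ell_\tau(\lambda)\ge\phi_\lambda(z,u)-\gamma(\lambda)\mu_\ell u$. By Theorem \ref{strong} and Lemma \ref{small},
\begin{equation}\label{jump}
D_{\tau+u}(x)-D_\tau(x)\ge G(x)\,\phi_{\Lambda(x)}(z,u)-o(\tau^{2/3}).
\end{equation}
Take $u=z$ and use $\phi_\lambda(z,z)=z\phi_\lambda(1,1)$. This gives
\[
\limsup_{t\to\infty}\frac{|D_t(x)|}{w(t)}\ge\frac N2\,G(x)\,\phi_{\Lambda(x)}(1,1).
\]
Next take $u=2\bar w(\tau)$, so that $z/u>N/2$. Then \eqref{jump} gives
\[
\int_\tau^{\tau+u}\1\{M(s)\le x\}\,ds\le u\,e^{-\Lambda(x)(N/2)^{3/2}}+o(u).
\]
Starting from $\tau$, place consecutive windows of the form $[t,t+w(t)]$ until $\tau+u/2$ is reached. They all lie in $[\tau,\tau+u]$. On one of them, the average of $\1\{M(s)\le x\}$ is at most $2e^{-\Lambda(x)(N/2)^{3/2}}+o(1)$. Letting $N\to\infty$ proves both claims.
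\end{proof}

\section{Bounds on the correlations}\label{sec:corr}

We prove Proposition \ref{corr}. As in \cite{abk,flath}, we decompose pairs of particles according to their last common ancestor. We work on $\cE_T$. Let $\sum^b$ denote a sum over the particles alive at time $r\in[T,2T]$ that have stayed above $b\ge0$ since time $T$, and let $\mathsf y$ denote the position of such a particle.

We first bound the density of these particles. For $y\ge1$ and $t=r-T$,
\[
\E_T\sum\nolimits^0e^{-\sqrt2\mathsf y}\1\{\mathsf y\le y\}=\int\mm(dy')\,\PP_{y'}\big[B_t\le y,\ \min_{[0,t]}B>0\big].
\]
For $y'\le2y$ we bound the probability by one. For $y'>2y$ it is at most $Ky^2t^{-1}e^{-y'^2/16t}$, by \eqref{killed}. By \eqref{mass}, the integral is $\lesssim y^2T^{-3/2}$. Hence, for integers $j\ge0$,
\begin{equation}\label{density}
\E_T\sum\nolimits^b\1\{\mathsf y\in[j,j+1]\}\lesssim\br j^2e^{\sqrt2j}\,T^{-3/2}.
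\end{equation}

Let $T\le r\le s\le s'\le2T$. We use \eqref{pi} for $\pi_{s'}$, and the minimum of $1$ and \eqref{pi} for $\pi_s$. Summing \eqref{density} over $j\ge b-1$ and using $T^{3/2}e^{-\sqrt2b}=\ell^{3/2}$, we get
\begin{equation}\label{pair}
\begin{aligned}
\E_T\sum\nolimits^b\pi_s(r,\mathsf y)\,\pi_{s'}(r,\mathsf y)
&\lesssim\br{s'-r}^{-3/2}\sum_{j\ge b-1}\br j^3\min\big\{1,\br je^{-\sqrt2j}T^{3/2}\br{s-r}^{-3/2}\big\}\\
&\lesssim\br{s'-r}^{-3/2}\min\big\{1,\ell^{3/2}\br{s-r}^{-3/2}\big\}.
\end{aligned}
\end{equation}

Let $A_k(s,s')$ be the event that family $k$ has an extremal particle at time $s$ and one at time $s'$, both of which have stayed above $b$. There are two possibilities. The second particle may descend from the first. The probabilities of this sum to at most the left side of \eqref{pair} at $r=s$. Otherwise, at some branching time $r\in(T,s)$, a particle that has stayed above $b$ has two distinct children with extremal descendants at times $s$ and $s'$, respectively. The expected number of such configurations is $K_2$ times the integral over $r$ of the left side of \eqref{pair}. Therefore
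\begin{equation}\label{twopoint}
\sum_k\PP_T[A_k(s,s')]\lesssim\br{s'-s}^{-3/2}+\int_T^s\br{s'-r}^{-3/2}\min\big\{1,\ell^{3/2}\br{s-r}^{-3/2}\big\}\,dr.
\end{equation}

For (i), take $\ell=T$, so that $b=0$. The right side of \eqref{twopoint} is $\lesssim\br{s'-s}^{-1/2}$. By \eqref{hitting}, the expected number of families that ever reach $0$ is at most $\mm(\R)\lesssim T^{-1/2}$. This proves (i).

For (ii), integrate \eqref{twopoint} over $s'\ge s$ and then over $s$ and $r$. This gives
\[
\sum_k\E_T[(O_k^b)^2]\lesssim T+T\int_0^\infty u^{-1/2}\min\{1,(\ell/u)^{3/2}\}\,du\lesssim T\ell^{1/2}.
\]

For (iii), \eqref{hitting} gives $\E_TH_k\le e^{-\sqrt2(y_k-b)}\le1$. Hence
\[
\sum_k(\E_TH_k)^2\le\sum_k\E_TH_k\le e^{\sqrt2b}\,\mm(\R)\lesssim T\ell^{-3/2}.
\]
Two distinct hits of one family separate at the branching of a particle that has stayed above $b$. By \eqref{hitting} and \eqref{density},
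\[
\sum_k\E_T[H_k(H_k-1)]\le K_2\int_T^{2T}\E_T\sum\nolimits^be^{-2\sqrt2(\mathsf y-b)}\,dr\lesssim T\cdot T^{-3/2}e^{\sqrt2b}=T\ell^{-3/2}.
\]
This completes the proof of Proposition \ref{corr}. \qed

\end{document}
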